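\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Smale horseshoes of the Bonhoeffer--van der Pol oscillator
at its classical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Bonhoeffer--van der Pol oscillator with $a=0.7$, $b=0.8$,
$c=0.1$ has Smale horseshoes under a sinusoidal current $I_0+A\cos\omega t$.
This holds for an open set of $(I_0,A)$ containing $(0.875,0.645)$ and for
every sufficiently small $\omega$. The topological entropy of the Poincar\'e
map is at least $2\log(1/\omega)-C$. None of $a,b,c$ is taken to a limit,
and the proof is not computer-assisted.
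\end{abstract}

\section{Introduction}

In the Bonhoeffer--van der Pol (BvP), or FitzHugh--Nagumo, model, a nerve
membrane driven by a current $I(t)$ obeys
\begin{equation}\label{bvp}
x'=x-\frac{x^3}{3}-y+I(t),\qquad y'=c(x+a-by).
\end{equation}
We fix $b=0.8$ and $c=0.1$. The classical value of $a$ is $0.7$, but any
value is allowed. The current is $I(t)=I_0+A\cos\omega t$, and $P$ denotes
the Poincar\'e map over one period.

Chaos at these parameters has long been seen in simulations
\cite{Wang,Raj96}. Ben\'{\i}tez and Bol\'os \cite{BB} plotted the invariant
manifolds of a saddle for $I_0=0$ and found horseshoes numerically. They
noted that the Melnikov analysis of \cite{Raj92} needs $b>1$, and so does not
apply. The theorems on chaos in forced relaxation oscillators
\cite{Levi,Haiduc,GWY} need a singularly small ratio of time scales, which
here would mean $c\to0$. Computer-assisted proofs have recently reached other
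forced oscillators at fixed parameters \cite{CLP}. We know of no earlier proof
of a horseshoe for \eqref{bvp} with the classical parameters and a sinusoidal
current. We give one, with arbitrarily many symbols.

\begin{theorem}\label{main}
There is an open set $U\subset\mathbb R^2$, containing $(a/b,\,0.645)$, with
the following property. For each $(I_0,A)\in U$ there are $\kappa,\omega_0>0$
such that, for all $0<\omega<\omega_0$ and $N=\lfloor\kappa/\omega\rfloor$:
\begin{itemize}
\item[(i)] $P$ has a compact invariant set on which it is semiconjugate to the
full shift on $N^2$ symbols. Every periodic sequence is realized by a periodic
point of the same period. In particular, \eqref{bvp} has at least $N^2$
solutions of period $2\pi/\omega$.
\item[(ii)] $P$ has a hyperbolic Smale horseshoe of entropy at least
$2\log N-1$. In particular, it has periodic saddles whose stable and unstable
manifolds cross transversally at homoclinic points.
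\end{itemize}
\end{theorem}

For $a=0.7$ this covers $I(t)=0.875+0.645\cos\omega t$. The constant term and
the low frequency make our forcing different from that of \cite{BB}; see
Section~\ref{final}.

The mechanism is as follows. Twice per period the spiking stops and the
solutions fall towards the equilibrium. They remain near it while it becomes an
unstable focus and then an unstable node. Those lying along the strong
direction of the node resume spiking early, and those along the weak direction
resume late. The two groups differ by a number of turns of order $1/\omega$,
and this folds an annulus over itself.

The delay at a Hopf point is due to Neishtadt \cite{Nei}, and was studied for
this model in \cite{BER}. The spread of exit times after a focus--node
transition was found by Beno\^{\i}t \cite{Ben}, assuming that some solution
follows the equilibria throughout. He expected that assumption to fail in
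general, so it has to be proved here. We do so with descending paths in complex
time, the relief method of Callot described in \cite{Ben}. The other difficulty
is the collapse of the limit cycles. We control it without counting them,
by an identity valid on every non-hyperbolic cycle.

\section{The bifurcation diagram}\label{bif}

Taking $y-a/b$ as the new $y$ and putting $p=I-a/b$, we get
\begin{equation}\label{sys}
x'=x-\frac{x^3}{3}-y+p,\qquad y'=c(x-by),
\end{equation}
which is invariant under $(x,y,p)\mapsto(-x,-y,-p)$. In this section
$p\in[0,1]$ is constant.

The only equilibrium is $e(p)=(\xi,\xi/b)$, where $p=\xi^3/3+\xi/4$. Its
eigenvalues $\lambda$ have sum $0.92-\xi^2$ and product $0.08(\xi^2+1/4)$.
Equivalently,
\begin{equation}\label{mu}
\mu+\frac c\mu=1.08-\xi^2,\qquad \mu=\lambda+0.08 .
\end{equation}
The values $\xi^2=1.08-2\sqrt c$, $\xi^2=0.92$ and $\xi^2=1.08+2\sqrt c$ give
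\[
p_N=0.26704\ldots,\qquad p_H=0.53393\ldots,\qquad p_S=1.074\ldots
\]
The equilibrium is an unstable node for $0\le p\le p_N$, an unstable focus for
$p_N<p<p_H$, and a stable focus for $p_H<p<p_S$. We write $\nu(p)$ for the
smaller of the real parts of its eigenvalues.

In the coordinates $z=(u,v)=(x,y)-e(p)$ the vector field is
\begin{equation}\label{Y}
Y_p:\qquad u'=\chi u-v,\quad v'=c(u-bv),\qquad \chi=1-\xi^2-\xi u-u^2/3 .
\end{equation}
Define a norm and an angle by $(\sqrt c\,u,v)=|z|(\cos\varphi,\sin\varphi)$.
Since $\chi\le1-u^2/12$,
\begin{equation}\label{polar}
\tfrac12(|z|^2)'\le cu^2(1-u^2/12)-cbv^2,\qquad
\varphi'=\sqrt c-(\chi+cb)\sin\varphi\cos\varphi .
\end{equation}
Fix $\bar r$ so that $|z|$ strictly decreases when $|z|\ge\bar r-1$, whatever
$\xi$ is, and let $\mathbb D=\{|z|\le\bar r\}$. By \eqref{polar}, the
coordinate axes are crossed only anticlockwise.

By the Poincar\'e--Bendixson theorem every non-zero orbit keeps turning round
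the origin. Hence the positive $u$-axis, parametrized by $r=|z|$, carries an
increasing analytic return map $r\mapsto r+d(r,p)$, $0<r\le\bar r$, with
$d(\bar r,p)<0$. Cycles correspond to zeros of $d$.

\begin{lemma}\label{cycles}
\begin{itemize}
\item[(a)] There are no cycles for $p\ge0.6$.
\item[(b)] If $d=\partial_rd=0$ at $(r,p)$, then $p>1/3$ and
$\partial_pd(r,p)<0$.
\item[(c)] For $p\le1/3$ there is exactly one cycle. It is hyperbolic and
attracting.
\end{itemize}
\end{lemma}

\begin{proof}
Eliminating $y$ gives $x''+f(x)x'+g(x)=0$, where
\[
f=x^2-m,\qquad g=\alpha x+\beta x^3+J,
\]
with $m=0.92$, $\alpha=0.02$, $\beta=0.08/3$ and $J=-0.08p$. Let $F,G$ be the
primitives of $f,g$ that vanish at $0$.

(a) We use Filippov's criterion (see \cite{Cop}, and \cite{Sug} for
non-existence of cycles in this model). It says that, when $(x-\xi)g(x)>0$ for
$x\ne\xi$, a cycle can exist only if $F(x_1)=F(x_2)$ and $G(x_1)=G(x_2)$ for
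some $x_1<\xi<x_2$. Put $s=x_1+x_2$. The first equation gives $s^2<4m$ and
$x_1^2+x_2^2=6m-s^2$. The second then gives
\[
p=s(7.02-s^2)/12\le 2.34^{3/2}/6<0.6 .
\]

(b) The cycle has multiplier $\exp(-\oint f\,dt)=1$, so $E=\exp\int f\,dt$ is
periodic along it. Put $\av{h}=\oint Eh\,dt\big/\oint E\,dt$. Note that
$(Ex')'=-Eg$. Integrating the derivatives of $E$, $Ex$, $Exx'$ and $Ex^3x'$
over a period gives
\begin{equation}\label{mom}
\av f=0,\quad \av{xf}=-\av{x'},\quad \av{xg}=\av{x'^2},\quad
\av{x^3g}=3\av{x^2x'^2}.
\end{equation}
The function $V=x'^2+Fx'+2G$, familiar from the Dulac--Cherkas method
\cite{GG}, satisfies $(EV)'=E(2Gf-Fg)$. Expanding the polynomials shows that
\[
2(2Gf-Fg)=(x^3/3+mx)\,g+(\alpha x^2+3Jx)\,f .
\]
The left side has zero average. With $q=\av{f^2}=\av{x^2f}$ we obtain
\begin{equation}\label{key}
\av{x^2x'^2}+m\av{x'^2}+\alpha q=3J\av{x'} .
\end{equation}
The left side of \eqref{key} is positive, so $p>0$ and $\av{x'}<0$.

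In the $(x,x')$-plane the cycle runs clockwise, and the $p$-derivative of the
field is $(0,0.08)$. By the first variation formula \cite{Perko}, the
$p$-derivative of the outward displacement is a positive multiple of
$\oint Ex'\,dt$. As the multiplier is $1$, its sign does not depend on the
section or on a $p$-dependent change of coordinates. Thus $\partial_pd<0$.

Next, \eqref{mom} gives $\av{x^2}=m$ and
$\av{x'^2}=\alpha m+\beta(m^2+q)+J\av x$. Insert this in \eqref{key}, drop the
first term, and use the Cauchy--Schwarz inequality:
\[
(\alpha+\beta m)(m^2+q)<-J\av{x(m+3f)}\le|J|\sqrt m\,\sqrt{m^2+9q}.
\]
Also $9(m^2+q)=8m^2+(m^2+9q)\ge4\sqrt2\,m\sqrt{m^2+9q}$. Since
$(\alpha+\beta m)\sqrt m=0.08\,p_H$, we get $p>\frac{4\sqrt2}{9}p_H>\frac13$.

(c) For $0\le p\le1/3$ the origin is a hyperbolic source, so the cycles lie in
a fixed compact subset of $\operatorname{int}\mathbb D\setminus\{0\}$. They
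are hyperbolic by (b), so their number is constant. For $p=0$, Li\'enard's
theorem \cite{Perko} gives exactly one, and it attracts.
\end{proof}

By a \emph{staircase} we mean a path in the $(r,p)$-plane made of finitely
many segments parallel to the axes, along which $p$ does not increase.

\begin{lemma}\label{stair}
Every point of $\{d>0\}$ is joined to the line $p=0$ by a staircase contained
in $\{d>0\}$. Its last point may have arbitrarily small $r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{cycles}(c) it suffices to reach some $p<1/3$. For $p>p_N$ the
function $D=d/r$ extends analytically to $r=0$, with
$D(0,p)=\exp(2\pi\re\lambda/|\im\lambda|)-1$. This vanishes only at $p_H$,
where $\partial_pD<0$. We may work in $\{D>0,\ r\ge0\}$, because a staircase
in this set can be pushed off $r=0$.

Suppose that the infimum $p_\infty$ of the reachable values of $p$ is at least
$1/3$. Take reachable points $(r_n,p_n)\to(r_\infty,p_\infty)$ such that $r_n$
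maximizes $D(\cdot,p_n)$ on its interval of positivity. At the limit $D\ge0$,
and either $r_\infty=0$ or $\partial_rD=0$. By Lemma~\ref{cycles}(b) and the
preceding paragraph, either $D>0$ or $\partial_pD<0$ on a neighbourhood of the
limit. In both cases, for a fixed $\delta>0$ and large $n$, the segment from
$(r_n,p_n)$ to $(r_n,p_\infty-\delta)$ lies in $\{D>0\}$. This is a
contradiction.
\end{proof}

Let $p_*=\sup\{p: d(r,p)>0\text{ for some }r\}$. Then
\begin{equation}\label{pstar}
p_H\le p_*\le0.6 .
\end{equation}
For $p>p_*$ there is no cycle. Indeed, a zero of $d$ would be multiple, and
Lemma~\ref{cycles}(b) would give $d>0$ for slightly smaller $p$. So the origin
attracts all of $\mathbb D$.

For $p<p_*$ there is a cycle, by Lemma~\ref{stair}. We call the outermost one
$\Gamma_p$. Near a multiple zero, $\{d=0\}$ is an analytic graph $p=\psi(r)$
whose critical points are the multiple zeros. Hence $\Gamma_p$ is hyperbolic,
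and so attracting, for all but countably many $p$.

\section{Slow manifolds}\label{slow}

Now let $\theta=\omega t$ and $p(\theta)=B+A\cos\theta$, where $B=I_0-a/b$.
We assume $|B|<0.02$ and $0.62<A<0.7$. Solutions are written as functions of
$\theta$, but a prime still means $d/dt$. Let
\[
0<\theta_1<\theta_H<\theta_N<\theta_0<\pi
\]
be the points where $p$ equals $0.6$, $p_H$, $p_N$ and $0$, and let
$\theta_M=\min(\theta_0,\pi/2)>\theta_N$. Put
\[
R(\tau)=\int_0^\tau\nu(p(s))\,ds,\qquad
L=\int_0^{\sigma_S}|\im\lambda|\,d\sigma .
\]
In the second integral $\lambda$ is taken at $p=B+A\cosh\sigma$, and
$B+A\cosh\sigma_S=p_S$. On $[-\theta_0,\theta_0]$, the function $R$ decreases
between $-\theta_H$ and $\theta_H$ and increases elsewhere. We impose
\begin{align}
R(\theta_N)&<R(-\theta_1),\tag{H1}\\
R(-\theta_H)&<R(\theta_M),\tag{H2}\\
R(-\theta_H)&<L-0.08\,\theta_M.\tag{H3}
\end{align}
Let $U$ be the set of $(I_0,A)$ for which these hold both for $(A,B)$ and for
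$(A,-B)$. It is open, since all terms are continuous in $(A,B)$.
Section~\ref{est} shows that it contains $(a/b,0.645)$. From now on a point of
$U$ is fixed, and all limits are taken as $\omega\to0$.

We need a standard estimate which allows eigenvalues to collide.

\begin{lemma}\label{lin}
Let $M(s)$ be a continuous family of complex $2\times2$ matrices on a compact
interval, whose eigenvalues have real parts $\nu_-(s)\le\nu_+(s)$. For each
$\varepsilon>0$ there are $C,\delta>0$, independent of $\omega$, such that
$|\omega\,dz/ds-Mz|\le\delta|z|$ on $[s_1,s_2]$ implies
\[
C^{-1}e^{\frac1\omega\int_{s_1}^{s_2}(\nu_--\varepsilon)}|z(s_1)|
\le|z(s_2)|\le
Ce^{\frac1\omega\int_{s_1}^{s_2}(\nu_++\varepsilon)}|z(s_1)| .
\]
If $\nu_+<0$ throughout, a solution of $\omega\,dz/ds=Mz+O(|z|^2+\omega)$ that
is initially $O(\omega)$ remains $O(\omega)$. The constants are uniform for
families uniformly close to $M$.
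\end{lemma}

\begin{proof}
Cut the interval into finitely many short pieces. On each, use a basis in
which one of the matrices is triangular with a small off-diagonal entry, and
differentiate the Euclidean norm. The changes of basis contribute $C$. The
second assertion follows by variation of constants.
\end{proof}

\subsection{The branch of equilibria}

\begin{proposition}\label{canard}
The solution $\gamma$ of \eqref{sys} with $\gamma(\theta_0)=(0,0)$ satisfies
$\gamma(\theta)=e(p(\theta))+O(\omega)$ uniformly on $[-\theta_0,\theta_0]$.
\end{proposition}

\begin{proof}
\emph{Step 1: the relief.} Write $\theta=\tau-i\sigma$, with $|\tau|<\theta_M$
and $\sigma\ge0$. Then
\[
p=B+A\cos\tau\cosh\sigma+iA\sin\tau\sinh\sigma
\]
has positive real part. The critical values of $\xi^3/3+\xi/4$ are $\pm i/12$,
so $\xi(p)$ is analytic in $\re p>0$. There $\re\xi>0$, since an imaginary
$\xi$ gives an imaginary $p$. Likewise $\im\xi$ has the sign of $\im p$. Thus,
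for $\sigma>0$, $\im\xi^2$ has the sign of $\tau$.

Remove from the half-strip $\sigma>0$ the ray $\tau=0$, $\sigma\ge\sigma_S$.
On the remaining simply connected domain, the two roots of \eqref{mu} are
non-real and have product $c$. So the eigenvalues are analytic functions with
$\im\lambda_1>0>\im\lambda_2$. The imaginary part of \eqref{mu} reads
\[
(1-c/|\mu_1|^2)\,\im\lambda_1=-\im\xi^2 .
\]
For $\tau>0$ this shows that $\mu_1$ is the root of smaller modulus. Hence
$\lambda_1$ has boundary value $\nu$ on $[\theta_N,\theta_M)$, and
$\lambda_1\to-0.08$ as $\sigma\to\infty$, uniformly in $\tau>0$. For fixed
$\tau<0$ it shows that $\im\lambda_1\ge|\im\xi^2|\to\infty$.

The function $R(\theta)=\re\int_0^\theta\lambda_1\,d\theta$ therefore agrees
with the earlier $R$ on $(-\theta_N,\theta_M)$, and
$\partial_\sigma R=\im\lambda_1>0$. It equals $L$ on both sides of the removed
ray, where $\lambda_1$ is real. As $\sigma\to\infty$, it tends to
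$L-0.08\tau$ if $\tau>0$, and to $+\infty$ if $\tau<0$.

\emph{Step 2: a descending path.} By (H2) and (H3) we can choose $\ell$ and
$\varepsilon>0$ with
\[
R(-\theta_H)<\ell+\varepsilon\tau<\min\{R(\theta_M),\,L-0.08\,\theta_M\}
\qquad(|\tau|\le\theta_M).
\]
Fix $\tau_L\in(-\theta_N,-\theta_H)$. By (H1), $R\le R(-\theta_H)$ on
$[\tau_L,\theta_N]$. So the first real point $\tau_R>\tau_L$ at which
$R(\tau)=\ell+\varepsilon\tau$ lies in $(\theta_N,\theta_M)$. By Step 1, for
$\tau_L\le\tau<\tau_R$ there is a unique $\sigma(\tau)>0$ with
\[
R(\tau-i\sigma(\tau))=\ell+\varepsilon\tau .
\]
These points form a smooth curve $\mathcal C$ that avoids the ray, and
$\sigma(\tau)\to0$ as $\tau\to\tau_R$. The relief $R$ strictly decreases as
$\mathcal C$ is followed leftwards.

\emph{Step 3: the collision of eigenvalues.} The difference $w=\gamma-e$
satisfies $\omega\,dw/d\theta=Mw+O(|w|^2+\omega)$, where $M$ is the Jacobian
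at $e$, and $w(\theta_0)=0$. Fix $\tau_0\in(\theta_H,\theta_N)$. Both
eigenvalues have positive real part on $[\tau_0,\theta_0]$. Apply
Lemma~\ref{lin} along the segments of small slope that run leftwards from
$\theta_0$. This continues $\gamma$ analytically, with $w=O(\omega)$, to a thin
triangle. The triangle contains a rectangle
\[
\mathcal R=\{\tau_0\le\tau\le\tau_R,\ 0\le\sigma\le\sigma_0\},
\qquad 0<\sigma_0<\sigma(\tau_0),
\]
which does not depend on $\omega$. Let $\tau_1>\tau_0$ be the first point with
$\sigma(\tau_1)=\sigma_0$.

\emph{Step 4: continuation.} Let
$\mathcal D=\{\tau_L\le\tau\le\tau_1,\ 0\le\sigma\le\sigma(\tau)\}$, and let
$\mathcal D'$ be the closure of $\mathcal D\setminus\mathcal R$. On the compact
set $\mathcal D'$ we have $\im\lambda_1>0>\im\lambda_2$. Let $w_1,w_2$ be the
coordinates of $w$ there in the eigenbasis $(\mu_j,c)$. At real points of
$\mathcal D'$ we have $w_2=\overline{w_1}$, because $w$ is real.

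Suppose that $\gamma$ has been continued to $\mathcal D\cap\{\tau\ge\tau'\}$
with $|w|\le\omega^{1/2}$. This is true for $\tau'=\tau_1$. On the
corresponding part of $\mathcal D'$,
\[
\omega\,dw_j/d\theta=\lambda_jw_j+O(\omega).
\]
Along a path, parametrized by arclength $s$, on which
$\re(\lambda_j\,d\theta/ds)$ is below a negative constant, an initial bound
$w_j=O(\omega)$ is therefore preserved. We reach a given point by two such
paths.
\begin{itemize}
\item For $w_1$, start at $\tau_1-i\sigma_0\in\mathcal R$, follow $\mathcal C$
leftwards, and then go vertically towards the real axis.
\item For $w_2$, go vertically away from the real axis. If $\tau\ge\tau_0$,
start on the edge $\sigma=\sigma_0$ of $\mathcal R$. If $\tau<\tau_0$, start on
the real axis, where $|w_2|=|w_1|$ has just been bounded.
\end{itemize}
Both paths lie in $\mathcal D'\cap\{\tau\ge\tau'\}$. Hence $|w|\le C\omega$,
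with $C$ independent of $\tau'$ and $\omega$. For small $\omega$ this strictly
improves the assumed bound. A bounded solution continues analytically to a
neighbourhood, and the domains are simply connected, so $\tau'$ can be lowered
to $\tau_L$.

Thus $w=O(\omega)$ on $[\tau_L,\theta_0]$. On $[-\theta_0,\tau_L]$ both
eigenvalues have positive real part, and Lemma~\ref{lin} in backward time
completes the proof.
\end{proof}

\subsection{The branch of cycles}

From now on $z=(x,y)-\gamma$. It satisfies \eqref{Y} exactly, with $\xi$
replaced by the first coordinate of $\gamma$. So \eqref{polar} still holds,
$\mathbb D$ is forward invariant, and on $\mathbb D$
\begin{equation}\label{dev}
z'=Y_{p(\theta)}(z)+O(\omega|z|),\qquad
|\varphi'|\le C_0,\qquad |(\log|z|)'|\le C_0 ,
\end{equation}
with $C_0$ independent of $\omega$.

Fix an annulus $\mathcal A=\{r_0\le|(x,y)|\le\bar r-1\}$, $r_0>0$, with
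$\Gamma_0$ in its interior. We consider the solutions that lie in $\mathcal A$
at $\theta=-\theta_0$; the limits below are uniform over them. Define
$\theta_*\in[\theta_1,\theta_H]$ by $p(\theta_*)=p_*$, using \eqref{pstar}.

\begin{lemma}\label{track}
\begin{itemize}
\item[(a)] For each $\theta\in(-\theta_0,-\theta_*)$, $|z(\theta)|$ stays
bounded away from $0$. Except for countably many $\theta$, the distance from
$z(\theta)$ to $\Gamma_{p(\theta)}$ tends to $0$.
\item[(b)] For each $\theta\in(-\theta_*,\theta_N]$,
$\ \omega\log|z(\theta)|\to R(\theta)-R(-\theta_*)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $r_n$ be the values of $|z|$ at successive crossings of the positive
$u$-axis. While they are bounded away from $0$, each turn takes a bounded time
$t$, and $r_{n+1}=r_n+d(r_n,p)+O(\omega)$. Since the return map is increasing,
two rules hold for small $\omega$.
\begin{itemize}
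\item If $d(r,p)>0$ for all $p$ in a compact interval, the inequality
$r_n\ge r$ persists while $p$ stays in that interval.
\item If $d(\cdot,p)>0$ on $[r,r']$ at the current $p$, then $r_n\ge r$
improves to $r_n\ge r'$ in a bounded number of turns, during which $p$ changes
by $O(\omega)$.
\end{itemize}
Take $r$ with $d(r,p(\theta))>0$. Since $p$ increases on $[-\theta_0,0]$, we
can apply these rules along the staircase of Lemma~\ref{stair}, run backwards
from $p=0$. The set $\{d>0\}$ is open, so we get $r_n\ge r$ at all crossings in
a fixed neighbourhood of $\theta$. This is the first assertion.

If $\Gamma_{p(\theta)}$ is hyperbolic, take $r$ just inside it. Under
$Y_{p(\theta)}$ the cycle attracts the segment $[r,\bar r]$ uniformly.
Continuous dependence over a long fixed time gives the second assertion.

(b) By (H1), $R(\theta_N)<R(-\theta_1)\le R(-\theta_*)$. Hence
$R<R(-\theta_*)$ on $(-\theta_*,\theta_N]$. On this interval, and slightly to
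its left, both eigenvalues have real part $\nu$.

Fix a small $\eta>0$ and put $\theta'=-\theta_*+\eta$. Take $\varepsilon$ so
small that $\int_{\theta'}^\theta(\nu+\varepsilon)\le0$ for all
$\theta\in[\theta',\theta_N]$. Take $\rho$ so small that Lemma~\ref{lin}
applies while $|z|\le\rho$, and, by (a), that $|z(-\theta_*-\eta)|>\rho$.

The origin attracts $\mathbb D$ under $Y_{p(\theta')}$, so $z(\theta')\to0$.
The upper bound of Lemma~\ref{lin}, started at $\theta'$, then keeps
$|z|<\rho$ up to $\theta_N$. Start the lower bound at the last time before
$\theta'$ at which $|z|=\rho$. Both starting times are within $\eta$ of
$-\theta_*$, so
\[
\omega\log|z(\theta)|=R(\theta)-R(-\theta_*)+O(\eta+\varepsilon)+o(1).
\]
Since $\eta$ and $\varepsilon$ are arbitrarily small, (b) follows.
\end{proof}

\begin{lemma}\label{turns}
Consider a family of non-zero solutions in $\mathbb D$. Suppose that, for
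almost every $\theta\in[s_1,s_2]$, $z(\theta)$ tends uniformly either to a
given cycle of $Y_{p(\theta)}$, of period $2\pi/\Omega(\theta)$, or to the
origin. In the second case put $\Omega(\theta)=|\im\lambda|$. Then, uniformly,
\[
\omega\,\bigl(\varphi(s_2)-\varphi(s_1)\bigr)\to\int_{s_1}^{s_2}\Omega\,d\theta .
\]
\end{lemma}

\begin{proof}
A cycle crosses each half-axis once per period, anticlockwise. So in time $T$
its angle increases by $\Omega T$, up to an error of at most $3\pi$. The same
holds for the linearized flow at the origin. The equations in polar
coordinates are smooth up to $|z|=0$. Hence, for fixed $T$ and almost every
$\theta$,
\[
|\varphi(\theta+\omega T)-\varphi(\theta)-\Omega(\theta)T|\le4\pi
\]
for small $\omega$, uniformly over the family. The left side is always at most
$2C_0T$. Moreover,
\[
\int_{s_1}^{s_2-\omega T}\bigl(\varphi(\theta+\omega T)-\varphi(\theta)\bigr)d\theta
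=\omega T\bigl(\varphi(s_2)-\varphi(s_1)\bigr)+O(\omega T^2).
\]
Apply Fatou's lemma, divide by $T$, and let $T\to\infty$.
\end{proof}

\section{Smale horseshoes}

Let $H$ be the map of the $(x,y)$-plane given by the flow from $-\theta_0$ to
$\theta_0$. On $\mathcal A$ define the continuous function
$\Delta=\varphi(\theta_0)-\varphi(-\theta_0)$. A \emph{crosscut} is a simple
arc in $\mathcal A$ that joins the two boundary curves and meets them only at
its ends.

\begin{proposition}\label{walls}
There is $\kappa_0>0$ such that, for small $\omega$,
$H(\mathcal A)\subset\mathcal A$ and there are crosscuts $W_e,W_l$ with
\[
\min_{W_e}\Delta-\max_{W_l}\Delta\ge\kappa_0/\omega .
\]
Along each of them the polar angle has oscillation $o(1/\omega)$.
\end{proposition}

\begin{proof}
Put $k=R(-\theta_*)-R(\theta_N)$. By (H1) and (H2),
$0<k<R(\theta_M)-R(\theta_N)$. On $(\theta_N,\theta_0]$ the eigenvalues are
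real, with $0<\lambda_-<\lambda_+$. Define an early and a late exit time,
$\theta_N<\theta_e<\theta_l<\theta_0$, by
\[
\int_{\theta_N}^{\theta_e}\lambda_+\,d\theta=k
=\int_{\theta_N}^{\theta_l}\lambda_-\,d\theta .
\]
Fix a small $\varepsilon>0$. Choose $\delta>0$ small, and then
$\theta_a>\theta_N$ close to $\theta_N$, so that
\begin{equation}\label{three}
\int_{\theta_a}^{\theta_l+\varepsilon}\lambda_->k+2\delta,\qquad
\int_{\theta_a}^{\theta_e+\varepsilon}\lambda_+>k+2\delta,\qquad
\int_{\theta_a}^{\theta_l-\varepsilon}\lambda_-<k-2\delta .
\end{equation}
By Lemma~\ref{track}(b) and \eqref{dev}, we may also arrange that all our
solutions satisfy
\begin{equation}\label{size}
e^{-(k+\delta)/\omega}\le|z|\le e^{-(k-\delta)/\omega}
\quad\text{on }[\theta_N,\theta_a].
\end{equation}
The image $\mathcal A_a$ of $\mathcal A$ at time $\theta_a$ is an annulus. It
surrounds $z=0$, because $\gamma(-\theta_0)=O(\omega)$ lies in the hole of
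$\mathcal A$.

On $[\theta_a,\theta_0]$ use coordinates $z_\pm$ in a smooth eigenbasis, and
put $\|z\|=\max(|z_+|,|z_-|)$. While $\|z\|\le\rho$,
\[
z_\pm'=\lambda_\pm z_\pm+O\bigl((\rho+\omega)\|z\|\bigr).
\]
Fix $\rho$ small. In this region the cone $|z_+|\ge|z_-|$ is forward invariant
and the cone $|z_+|\le|z_-|$ is backward invariant. The norm $\|z\|$ increases.
Its logarithmic rate is within $\delta/4$ of $\lambda_+$ in the first cone, and
within $\delta/4$ of $\lambda_-$ in the second.

\emph{All solutions leave.} By \eqref{size} and the first inequality in
\eqref{three}, every solution reaches $\|z\|=\rho$ before
$\theta_l+\varepsilon$. It cannot re-enter $\|z\|<\rho$. Here $p<1/3$, so
$\Gamma_p$ attracts $\mathbb D\setminus\{0\}$, by Lemma~\ref{cycles}(c). Thus
$z(\theta)$ tends to $\Gamma_{p(\theta)}$ at each later $\theta$. In particular
$H(\mathcal A)\subset\mathcal A$.

\emph{The early arc.} At time $\theta_a$, the segment $z_-=0$,
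$0\le z_+\le\rho$ joins the origin to the exterior of $\mathcal A_a$. So it
contains the image of a crosscut $W_e$. The solutions from $W_e$ stay in the
first cone until they leave. By the second inequality in \eqref{three}, they
leave before $\theta_e+\varepsilon$.

\emph{The late arc.} Take the segment $z_+=0$, $0\le z_-\le\rho$ at time
$\theta_l-\varepsilon$, and flow it backwards to $\theta_a$. It stays in the
second cone and shrinks exponentially. By the third inequality in
\eqref{three} and by \eqref{size}, its free end still lies in the exterior of
$\mathcal A_a$. So it contains the image of a crosscut $W_l$. The solutions
from $W_l$ satisfy $z(\theta)\to0$ on $[\theta_N,\theta_l-\varepsilon)$.

\emph{Counting turns.} By Lemmas~\ref{track} and~\ref{turns} and by
\eqref{size}, $\omega(\varphi(\theta_a)-\varphi(-\theta_0))$ tends to a single
constant, uniformly on $\mathcal A$. Along either arc $\varphi(\theta_a)$
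oscillates by at most $\pi$. This proves the last assertion.

Let $\Omega>0$ be the frequency of $\Gamma_{p(\theta)}$. For solutions from
$W_e$, the angle decreases by at most $\pi/2$ on
$[\theta_a,\theta_e+\varepsilon]$, and afterwards Lemma~\ref{turns} applies
with frequency $\Omega$. For solutions from $W_l$, it applies with frequency
$0$ on $[\theta_a,\theta_l-\varepsilon]$, and with frequency $\Omega$ after
$\theta_l+\varepsilon$. Therefore
\[
\omega\Bigl(\min_{W_e}\Delta-\max_{W_l}\Delta\Bigr)\ge
\int_{\theta_e+\varepsilon}^{\theta_l+\varepsilon}\Omega\,d\theta
-2C_0\varepsilon-o(1).
\]
This exceeds a positive constant if $\varepsilon$ was chosen small enough.
\end{proof}

We use two published theorems.

\emph{Stretching along paths} \cite{PZ,PPZ}; see also \cite{KY}. Let $Q$ be a
topological rectangle with two marked opposite sides, and let $P$ be continuous
and injective on $Q$. Let $K_1,\dots,K_n\subset Q$, $n\ge2$, be disjoint
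compact sets. Suppose that each path in $Q$ joining the marked sides has, in
each $K_j$, a subpath whose image lies in $Q$ and joins the marked sides. Then
$P$ has a compact invariant set on which it is semiconjugate to the full
$n$-shift, and every periodic sequence is realized by a periodic point of the
same period.

\emph{Katok's theorem} \cite{Kat,KM}. Suppose that a $C^2$ diffeomorphism of a
compact surface has entropy $h>0$ on a compact invariant set. Then every
neighbourhood of that set contains hyperbolic horseshoes whose entropy is
greater than any given number below $h$.

\begin{proof}[Proof of Theorem~\ref{main}]
Base the Poincar\'e map at $\theta=-\theta_0$. Then $P=H_2\circ H_1$, where
$H_1=H$ and $H_2$ is the flow from $\theta_0$ to $2\pi-\theta_0$. The change
$(x,y,\theta)\mapsto(-x,-y,\theta-\pi)$ turns $H_2$ into the map $H$ for the
parameters $(A,-B)$. So Proposition~\ref{walls} applies to both maps, with a
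common $\kappa_0$.

Pass to the strip that covers $\mathcal A$. Since
$\gamma(\pm\theta_0)=O(\omega)$, the function $\Delta$ is, up to $o(1)$, the
angular displacement of a lift of $H$. The two crosscuts of $H_j$ are disjoint,
because $\Delta$ separates them. Let $\widetilde Q_j$ be the closed region
between a lift of $W_l$ and the next lift of $W_e$, with these arcs as marked
sides. It has angular width $o(1/\omega)$, its translates by $2\pi\mathbb Z$
are disjoint, and it projects homeomorphically onto a rectangle $Q_j$.

The images of the marked sides of $\widetilde Q_1$ are separated by an angular
interval of length $(\kappa_0-o(1))/\omega$. Put $\kappa=\kappa_0/7$. For small
$\omega$, the part of the strip over this interval contains
$N=\lfloor\kappa/\omega\rfloor$ translates of $\widetilde Q_2$. The image of a
path joining the marked sides of $\widetilde Q_1$ stays in the strip. So it
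crosses each of these translates from one marked side to the other. The same
holds for $H_2$, with the rectangles exchanged.

Let $K_{ij}$ be the set of points of $Q_1$ that $H_1$ sends to the $i$th
translate of $\widetilde Q_2$, and whose images in $Q_2$ are sent by $H_2$ to
the $j$th translate of $\widetilde Q_1$. These $N^2$ sets are compact and
disjoint, and they satisfy the stretching hypothesis for $P$ on $Q_1$. This
proves (i), and gives entropy at least $2\log N$.

On a large closed disc, $P$ is a smooth orientation-preserving embedding, so it
extends to a diffeomorphism of the sphere. Katok's theorem gives (ii).
\end{proof}

\section{Estimates}\label{est}

It remains to check (H1)--(H3) for $B=0$ and $A=0.645$, where
$\theta_0=\theta_M=\pi/2$. Only values of elementary functions are needed. Put
\[
S(\theta)=\int_0^\theta(p-p_H)\,ds=A\sin\theta-p_H\theta .
\]
To within $10^{-4}$,
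\[
\begin{array}{c|ccc}
 &\theta_1&\theta_H&\theta_N\\ \hline
\theta&0.3757&0.5956&1.1439\\
S(\theta)&0.0361&0.0438&-0.0237
\end{array}
\]
On $[p_N,p_S]$ we have $\nu=(0.92-\xi^2)/2$. Its derivative
$d\nu/dp=-\xi/(\xi^2+1/4)$ is increasing, since $\xi>1/2$. So $\nu$ is convex
there, and lies below its chords and above its tangents.

\begin{itemize}
\item \emph{Condition} (H1). We have $\nu(p_N)=\sqrt{0.1}-0.08$ and
$\nu(p_H)=0$. The value $\xi=1.05$ gives $\nu(0.648375)=-0.09125$. The two
chords yield $\nu\le0.886(p_H-p)$ on $[p_N,p_H]$ and $\nu\le-0.797(p-p_H)$ on
$[p_H,A]$. Hence
\begin{align*}
R(\theta_N)-R(-\theta_1)&\le-0.797\bigl(S(\theta_1)+S(\theta_H)\bigr)
+0.886\bigl(S(\theta_H)-S(\theta_N)\bigr)\\
&<-0.003 .
\end{align*}

\item \emph{Condition} (H2). The tangent at $p_H$ gives $\nu\ge-s_0(p-p_H)$ on
$[p_N,A]$, with $s_0=\sqrt{0.92}/1.17<0.82$. Hence
\[
R(\theta_N)-R(-\theta_H)\ge-s_0\bigl(S(\theta_H)+S(\theta_N)\bigr)>-0.017 .
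\]
In the node range,
\[
\nu=\frac{\lambda_-\lambda_+}{\lambda_+}
\ge\frac{0.08(\xi^2+1/4)}{0.92-\xi^2}
\ge\frac{0.08}{0.92}\,(\xi^2+1/4)(1+\xi^2).
\]
This range contains $0\le\xi\le2/3$. Since $|dp/d\theta|\le A$ and
$dp=(\xi^2+1/4)\,d\xi$,
\[
R(\pi/2)-R(\theta_N)\ge\frac{0.08}{0.92A}
\int_0^{2/3}(\xi^2+\tfrac14)^2(1+\xi^2)\,d\xi>0.019,
\]
because the integral exceeds $0.145$. Adding the two bounds gives (H2).

\item \emph{Condition} (H3). The same tangent gives
$R(-\theta_H)\le s_0S(\theta_H)<0.037$. For $0\le\sigma\le0.8$ we have
$0.645\le A\cosh\sigma<0.876$, so $1<\xi<1.2$ and
\[
|\im\lambda|=\sqrt{0.1-(\xi^2-1.08)^2/4}\ge0.26 .
\]
Thus $L-0.08\,\pi/2>0.208-0.126>0.037$.
\end{itemize}

\section{Final remarks}\label{final}

\begin{itemize}
\item At the classical parameters, a sinusoidal current produces horseshoes for
all small frequencies, and their entropy per period is unbounded. The symbols
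count the turns made round the slow solution in the two parts of each period.
These counts can be prescribed independently among $N$ consecutive values.
Being hyperbolic, each horseshoe survives small changes of $a$, $b$, $c$ and of
the periodic waveform.

\item Some departure from the forcing period $1$ printed in \cite{BB} is needed
even to reproduce the period doubling reported there. For any current, tangent
vectors obey the angle equation in \eqref{polar} with $\chi=1-x^2\le1$. So
$\varphi'\le\sqrt c+0.54<0.86$ in the second and fourth quadrants. An
eigenvector with a negative multiplier must turn anticlockwise by at least
$\pi$, which takes longer than $(\pi/2)/0.86>1.8$. Thus no fixed point of a
time-one map has a negative multiplier.

\item The theorem includes zero-mean currents only when $a$ is near $0$. It
does not validate the particular amplitude window of \cite{BB}, where $a=0.7$
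and $I_0=0$. We give no value for $\omega_0$, and we prove nothing about
chaotic attractors or about their relation to homoclinic tangencies.
\end{itemize}

\end{document}
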